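\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{conjecture}{Conjecture}

\title{Fourier uniqueness for arbitrary sets of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every closed set $\Lambda\subset\R^d$ an exponent $q(\Lambda)$, read off from the integrability of its distance function. We prove that it is the critical growth exponent of the sets $M$ for which $(\Lambda,M)$ is a stable Fourier uniqueness pair: no set of smaller exponent works, and a random set of larger exponent almost surely does. For two-sided sampling inequalities we obtain an exact necessary and sufficient condition. On the line this answers a question of Ramos and Sousa. Asymptotics $c_n\sim n^\alpha$ of the nodes never suffice for uniqueness, while summability of a power of the gaps does, against almost every partner and with the optimal power.
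\end{abstract}
\maketitle

\section{Introduction}
For an integrable function $f$ on $\R^d$ we write
\[
\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i x\cdot\xi}\,dx .
\]
Let $\Sch_\Lambda$ be the space of Schwartz functions that vanish on $\Lambda\subset\R^d$. The pair $(\Lambda,M)$ is a \emph{Fourier uniqueness pair} if no nonzero $f\in\Sch_\Lambda$ has $\widehat f|_M=0$. This paper is about the following problem.

\begin{question}\label{q:main}
Let $\Lambda$ be an arbitrary closed set. How many points must $M$ have in order that $f|_\Lambda$ and $\widehat f|_M$ determine $f$?
\end{question}

When $\Lambda$ is the exterior of an interval, this is the classical sampling problem of Beurling, Malliavin and Landau \cite{BM,La}. Complements of sets of finite measure are treated in \cite{OU,NOU,BFLT}. That both sets may be discrete was discovered by Radchenko and Viazovska \cite{RV}, whose interpolation formula has nodes $\pm\sqrt n$. Bondarenko, Radchenko and Seip \cite{BRS} found a formula with logarithms of integers on one side and zeros of the zeta function on the other.

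Ramos and Sousa \cite{RS} introduced an analytic approach. They proved uniqueness for $(\{\pm n^\alpha\},\{\pm n^\beta\})$ in part of the triangle $\alpha+\beta<1$, and conjectured it in the whole triangle. Kulikov, Nazarov and Sodin \cite{KNS} settled the conjecture in a sharp form: if $1/p+1/q=1$, two increasing sequences that tend to $\pm\infty$ form a uniqueness pair whenever
\begin{equation}\label{eq:KNS}
\limsup_{|j|\to\infty}|\lambda_j|^{p-1}(\lambda_{j+1}-\lambda_j)<\tfrac12,\qquad
\limsup_{|j|\to\infty}|\mu_j|^{q-1}(\mu_{j+1}-\mu_j)<\tfrac12 .
\end{equation}
Adve \cite{Ad} obtained criteria of this kind in $\R^d$, and Lysen \cite{Ly} treated critical and very asymmetric pairs. Kulikov \cite{Ku} proved a necessary density condition for interpolation formulas.

All these sufficient conditions bound \emph{every} gap in terms of its position, so a sparse sequence of larger gaps destroys them. Ramos and Sousa asked what happens without such control \cite[Question 2]{RS}: when does uniqueness hold for sequences with $c_n\sim n^\alpha$ and $d_n\sim n^\beta$? Their first guess was the range $\alpha+\beta<1$.

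We show that this guess fails for all $\alpha$ and $\beta$, and we identify the quantity that takes the place of the growth rate. For a nonempty closed set $\Lambda\subset\R^d$ put
\[
\rho(x)=\dist(x,\Lambda),\qquad V(\eps)=|\{x:\rho(x)>\eps\}|,\qquad
q(\Lambda)=d+\inf\{s>0:\rho\in L^s(\R^d)\}.
\]
On the line, $q(\Lambda)$ is the infimum of those $p>1$ for which the lengths of the gaps of $\Lambda$ belong to $\ell^p$. The positions of the gaps play no role. For instance $q(\{\pm n^\alpha\})=1/(1-\alpha)$.

Write $\jb{\xi}=1+|\xi|$. We call $(\Lambda,M)$ a \emph{stable} uniqueness pair if, for some $C$ and $K$,
\begin{equation}\label{eq:stable}
\|f\|_\infty\le C\,S_K(f),\qquad S_K(f):=\sup_{\mu\in M}\jb{\mu}^K|\widehat f(\mu)|,\qquad f\in\Sch_\Lambda .
\end{equation}
A set is \emph{polynomially separated} if, for some $c,A>0$, its distinct points satisfy $|\mu-\mu'|\ge c\jb{\mu}^{-A}$. For such $\Lambda$, stability amounts to the existence of an interpolation formula (Section \ref{sec:formula}).

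We measure $M$ by the condition
\begin{equation}\label{eq:growth}
\#\{\mu\in M:|\mu|\le W\}=O(W^q),\qquad W\to\infty .
\end{equation}
A \emph{random set of order $q$} is a random set that satisfies \eqref{eq:growth} almost surely and, for some $c>0$ and all Borel sets $S$,
\begin{equation}\label{eq:void}
\mathbb P(M\cap S=\varnothing)\le\exp\Big(-c\int_S|\xi|^{q-d}\,d\xi\Big).
\end{equation}
The Poisson process with intensity $|\xi|^{q-d}$ is an example. On the line, so is $\{\pm(n+\theta_n)^{1/q}\}_{n\ge0}$, where the $\theta_n$ are independent and uniform in $[0,1]$. Both are almost surely polynomially separated.

\begin{theorem}\label{th:main}
Let $d\ge1$ and $q>d$.
\begin{itemize}
\item[(A)] Let $M$ be a random set of order $q$. For every closed $\Lambda\subset\R^d$ with $q(\Lambda)<q$, the pair $(\Lambda,M)$ is almost surely a stable uniqueness pair. Outside a single null event, this holds simultaneously for all $\Lambda$ such that $q(\Lambda)<q$ and
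\begin{equation}\label{eq:power}
\rho(x)=O(|x|^{-\eta})\quad\text{for some }\eta=\eta(\Lambda)>0 .
\end{equation}
\item[(B)] If $q(\Lambda)>q$, no set $M$ satisfying \eqref{eq:growth} forms a stable uniqueness pair with $\Lambda$.
\item[(C)] Let $M$ be any polynomially separated set satisfying \eqref{eq:growth}, and let $q'>q$. There is a closed set $\Lambda$ satisfying \eqref{eq:power} and $q(\Lambda)<q'$ such that $(\Lambda,M)$ is not a uniqueness pair.
\end{itemize}
\end{theorem}

Parts (A) and (B) answer Question \ref{q:main} for stable uniqueness, at the level of exponents and with no hypothesis on $\Lambda$. Part (C) shows that the exponent in (A) is also optimal for plain uniqueness. In the setting of \cite{RS} the theorem reads as follows.

\begin{corollary}\label{cor:line}
Let $0<\beta<1$.
\begin{itemize}
\item[(i)] For almost every $(\theta_n)\in[0,1]^{\mathbb N}$, the sequence $d_n=(n+\theta_n)^\beta$ has the following property. Let $0\le c_n\uparrow\infty$ be any sequence such that
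\[
\sum_n(c_{n+1}-c_n)^p<\infty\quad\text{for some }p<1/\beta
\]
and $c_{n+1}-c_n=O(c_n^{-\eta})$ for some $\eta>0$. If $f\in\Sch(\R)$ and $f(\pm c_n)=\widehat f(\pm d_n)=0$ for all $n$, then $f\equiv0$.
\item[(ii)] For every $0<\alpha<1$ there are an increasing sequence $c_n=n^\alpha+o(1)$ and a nonzero $f\in\Sch(\R)$ with $f(\pm c_n)=\widehat f(\pm n^\beta)=0$ for all $n$. If $\alpha+\beta<1$ and $p>1/\beta$, one can also have $\sum(c_{n+1}-c_n)^p<\infty$.
\end{itemize}
\end{corollary}

If $M$ may be chosen in terms of $\Lambda$, the loss in the exponent disappears and the scale of powers can be refined. Write $\|f\|_{H^N}=\|\jb{\xi}^N\widehat f\|_2$.

\begin{theorem}\label{th:exact}
Let $\omega:[1,\infty)\to[1,\infty)$ be nondecreasing, with $\omega(2t)\le2^s\omega(t)$, and let $N>\max(d,s)/2$ be an integer. For a nonempty closed set $\Lambda\subset\R^d$ the following are equivalent.
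\begin{itemize}
\item[(a)] $V(1/t)=O(\omega(t))$ as $t\to\infty$.
\item[(b)] There are a set $M$ with $\#\{\mu\in M:|\mu|\le W\}=O(W^d\omega(W))$ and weights $w_\mu>0$ such that
\[
\sum_{\mu\in M}w_\mu|\widehat f(\mu)|^2\asymp\|f\|_{H^N}^2,\qquad f\in\Sch_\Lambda .
\]
\end{itemize}
\end{theorem}

Thus, for $q>1$, a subset of the line has such a partner with $O(W^q)$ points if and only if its gaps, \emph{arranged in decreasing order}, are $O(n^{-1/q})$. The choices $\omega=1$, $\omega(t)=1+\log t$ and $\omega(t)=t$ give the orders of magnitude in the formulas of Shannon, of \cite{BRS} and of \cite{RV}, respectively.

The proof of (A) keeps the idea of \cite{RS} of iterating a bound for the moments of $\widehat f$, but derives that bound differently. The zeros of $f$ make it negligible off a set whose \emph{measure} we control. Hence $\widehat f$ is locally close to a sparse trigonometric polynomial, and a random set detects all such polynomials. The resulting estimate is uniform in the order of the moment, and it forces $\widehat f$ to have compact support. Some randomness is needed: see Section \ref{sec:resonance}.

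\subsection{Organisation and notation}
Section \ref{sec:prelim} contains the lemmas on zeros and on random sampling. We prove (A) in Section \ref{sec:A}, parts (B) and (C) and the corollary in Section \ref{sec:BC}, and Theorem \ref{th:exact} in Section \ref{sec:exact}. Section \ref{sec:remarks} has applications and open problems.

We write $B(x,r)$ for an open ball and $e(t)=e^{2\pi it}$. The letters $C,c$ denote positive constants that may change from line to line, and $X\lesssim Y$ means $X\le CY$. A dyadic number is a power of $2$ that is at least $1$. We put
\[
I_N=I_N(\widehat f\,)=\int_{\R^d}|\xi|^N|\widehat f(\xi)|\,d\xi .
\]
In Sections \ref{sec:prelim} and \ref{sec:A} it is essential that constants do \emph{not} depend on $N$ unless this is indicated.

\section{Preliminaries}\label{sec:prelim}

\subsection{Zeros and decay}
We use two facts about a nonzero real polynomial $P$ of degree at most $n$ and a ball $B\subset\R^d$ of radius $r$. Wongkew \cite{Wo} proved that
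\begin{equation}\label{eq:wongkew}
|\{y\in B:\dist(y,\{P=0\})\le\eps\}|\le C_d|B|\sum_{j=1}^d(n\eps/r)^j,\qquad 0<\eps\le r .
\end{equation}
Brudnyi and Ganzburg \cite{BG} proved that, for measurable $S\subset B$,
\begin{equation}\label{eq:remez}
\sup_B|P|\le(4d|B|/|S|)^n\sup_S|P| .
\end{equation}
Combining bounds of these two types to handle discrete sets is an idea of Yomdin \cite{Yo}.

Fix a large constant $\kappa$ depending only on $d$. For an integer $N\ge1$ and $\eps>0$, let $r=\kappa N\eps$ and
\[
E(N,\eps)=\Big\{x:\ |\{\rho>\eps\}\cap B(x,r)|>\tfrac12|B(x,r)|\Big\}.
\]

\begin{lemma}\label{lem:local}
Let $E=E(N,\eps)$. With constants depending only on $d$, the following hold.
\begin{itemize}
\item[(i)] For $t\ge0$, the closed $t$-neighbourhood of $E$ has measure at most $C(1+t/r)^dV(\eps)$. If $E\ne\varnothing$, then $r^d\le CV(\eps)$.
\item[(ii)] If $f$ is continuous, $f|_\Lambda=0$ and $x\notin E$, then
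\[
|f(x)|\le C^N\inf_{\deg P<N}\ \sup_{B(x,2r)}|f-P| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take a maximal $2r$-separated subset of $E$. The balls of radius $r$ about its points are disjoint, and at least half of each lies in $\{\rho>\eps\}$. So there are at most $CV(\eps)r^{-d}$ points. The closed balls of radius $2r+t$ about them cover the neighbourhood.

(ii) We may assume that $f$ and $P$ are real. Let $\tau>\sup_{B(x,2r)}|f-P|$, so that $|P|<\tau$ on the nonempty set $\Lambda\cap B(x,2r)$. Let $Z=\{P^2=\tau^2\}$. Suppose that $y\in B(x,r)$, $\rho(y)\le\eps$ and $\dist(y,Z)>\eps$. The segment from $y$ to a nearest point of $\Lambda$ does not meet $Z$, so $|P(y)|<\tau$.

The condition $\rho\le\eps$ holds on at least half of $B(x,r)$. By \eqref{eq:wongkew}, the condition $\dist(y,Z)>\eps$ fails on at most a quarter of it, if $\kappa$ is large. Hence \eqref{eq:remez} gives $|P(x)|\le(16d)^N\tau$.
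\end{proof}

\begin{lemma}\label{lem:decay}
Suppose that $\rho\in L^s$ and $N\ge s+1$. Let $f\in L^1$ be continuous, with $f|_\Lambda=0$ and $I_N<\infty$. Then, for every $\eps>0$,
\begin{equation}\label{eq:offE}
\sup_{x\notin E(N,\eps)}|f(x)|\le(C\eps)^NI_N,\qquad
\int_{\R^d\setminus E(N,\eps)}|f|\le C^N\eps^{N-s}I_N .
\end{equation}
\end{lemma}

\begin{proof}
Directional derivatives of $f$ of order $N$ are bounded by $(2\pi)^NI_N$. On $B(x,2r)$ the Taylor remainder is therefore at most $(4\pi\kappa N\eps)^NI_N/N!\le(C\eps)^NI_N$. Lemma \ref{lem:local}(ii) gives the first bound.

Let $\eps_j=2^{-j}\eps$ and $E_j=E(N,\eps_j)$. By the first bound, a point $x\notin E_0$ with $f(x)\neq0$ lies in $E_{j+1}\setminus E_j$ for some $j\ge0$. Lemma \ref{lem:local}(i) and Chebyshev's inequality give $|E_{j+1}|\lesssim\eps_j^{-s}$. So the integral is at most $C\sum_j\eps_j^{-s}(C\eps_j)^NI_N$.
\end{proof}

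\subsection{Random sets and sparse polynomials}
For dyadic $W$ put $\ell=W/(2\sqrt d)$. Fix a family $\mathcal Q_W$ of $O_d(1)$ axis-parallel cubes of side $\ell$, contained in $\{W/2\le|\xi|\le3W\}$, whose concentric cubes of side $\ell/2$ cover $\{W\le|\xi|\le2W\}$.

The next lemma is a one-sided restricted isometry property, in the spirit of Cand\`es--Tao \cite{CT} and Rudelson--Vershynin \cite{RuV}. We give a proof that uses only \eqref{eq:growth} and \eqref{eq:void}. It applies Maurey's empirical method one level set at a time, as in \cite{Bo,HR}.

\begin{lemma}\label{lem:random}
Let $M$ be a random set of order $q>d$ and let $0<\delta<1$. Let $\mathcal I_W\subset\Z^d$ be non-random sets with $\#\mathcal I_W\le\exp(\log^3W)$ for large $W$. Almost surely, the following holds for all large dyadic $W$ and all $Q\in\mathcal Q_W$. Every polynomial
\[
T(\xi)=\sum_{k\in\mathcal I_W}a_k\,e(-k\cdot\xi/\ell)
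\]
with at most $W^{q-\delta}$ nonzero coefficients satisfies $\|a\|_{\ell^2}\le8\max_{M\cap Q}|T|$.
\end{lemma}

\begin{proof}
Put $\sigma=W^{q-\delta}$ and let $m$ be normalised Lebesgue measure on $Q$. By \eqref{eq:growth} we may assume $\#(M\cap Q)\le W^{q+1}$. Suppose that some $T$ as above has $\|a\|_{\ell^2}=1$ and $|T|\le1/8$ on $M\cap Q$. Since $\int|T|^2dm=1$ and $|T|\le\|a\|_{\ell^1}\le\sqrt\sigma$, there is a power of two $\lambda\in[1/2,\sqrt\sigma]$ with
\[
m\{|T|>\lambda\}\ge\frac{c}{\lambda^2\log W}.
\]

The function $T$ is a convex combination of $0$ and the functions $2\sqrt\sigma\,i^je(-k\cdot\xi/\ell)$, where $0\le j\le3$ and $k\in\mathcal I_W$. Let $T'$ be the average of $L=\lceil\sigma\lambda^{-2}\log^2W\rceil$ independent samples from this combination. By Hoeffding's inequality, at each point the event $|T-T'|>\lambda/4$ has probability at most $4\exp(-c\log^2W)$. So, for large $W$, some outcome satisfies $|T-T'|\le\lambda/4$ at every point of $M\cap Q$, and also off a set of $m$-measure $W^{-q-2}$. For this outcome the set
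\[
S=\{\xi\in Q:|T'(\xi)|>\lambda/2\}
\]
is disjoint from $M$, and $m(S)\ge c'/(\lambda^2\log W)$.

For a given $\lambda$, the set $S$ belongs to a non-random family with at most
\[
(4\#\mathcal I_W+1)^L\le\exp(C\sigma\lambda^{-2}\log^5W)
\]
members. By \eqref{eq:void}, a fixed set of this measure misses $M$ with probability at most $\exp(-c\,\sigma\lambda^{-2}W^\delta/\log W)$. Since $\sigma\lambda^{-2}\ge1$, the total probability over all $Q$, $\lambda$ and $S$ is at most $\exp(-W^{\delta/2})$ for large $W$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Proof of (A)}\label{sec:A}

Choose $0<s<q-d$ with $\rho\in L^s$. Then choose $\delta\in\{\frac12,\frac13,\dots\}$ so that
\begin{equation}\label{eq:delta}
d+s+\delta(2d+s)<q-\delta .
\end{equation}
Constants may depend on $d,q,s,\delta$ and $\Lambda$, and thresholds for $W$ may also depend on $M$. Throughout this section $f\in L^1$ is continuous and vanishes on $\Lambda$.

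\subsection{The sparse sets}
For dyadic $W$ and an integer $N\ge s+1$ put
\[
\eps=W^{-1-\delta},\qquad E=E(N,\eps),\qquad J=\lceil3N/\delta\rceil+d,\qquad t=JW^\delta/\ell,
\]
and let
\[
\mathcal T(N,W)=\{k\in\Z^d:\dist(k/\ell,E)\le t\}.
\]
We have $t/r\lesssim W^{2\delta}$, because both $t$ and $r=\kappa N\eps$ are comparable to $N$ times a power of $W$. As $\ell t\ge1$, Lemma \ref{lem:local}(i) and \eqref{eq:delta} give
\begin{equation}\label{eq:sparse}
\#\mathcal T(N,W)\lesssim W^d\,W^{2d\delta}\,W^{(1+\delta)s},\qquad\text{so}\qquad \#\mathcal T(N,W)\le W^{q-\delta}
\end{equation}
for large $W$, \emph{uniformly in $N$}.

The same lemma shows that $\mathcal T(N,W)$ is empty unless $N\le W^C$. So, for a fixed $\Lambda$, we may apply Lemma \ref{lem:random} with $\mathcal I_W=\bigcup_N\mathcal T(N,W)$.

If \eqref{eq:power} holds, every point of $E$ lies within $r$ of a point where $\rho>\eps$, and hence in $B(0,C\eps^{-1/\eta}+r)$. For large $W$, all the sets $\mathcal T(N,W)$ are then contained in $\mathcal I_W=\{|k|\le W^{\log W}\}$. This choice does not depend on $\Lambda$, and there are only countably many values of $\delta$. One event of full probability therefore serves for all such $\Lambda$.

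In either case, fix $M$ for which the conclusion of Lemma \ref{lem:random} holds. The rest of the proof is deterministic.

\subsection{Obtaining decay for $\widehat f$}

\begin{lemma}\label{lem:shell}
There are $C$ and $W_0$ with the following property. For all dyadic $W\ge W_0$, all $N\ge s+1$ and all $f$ with $I_N<\infty$,
\[
\sup_{W\le|\xi|\le2W}|\widehat f(\xi)|\le9W^{q/2}\Big(\max_{\substack{\mu\in M\\ W/2\le|\mu|\le3W}}|\widehat f(\mu)|+R\Big),
\]
where $R=C^NW^{-(1+\delta)(N-s)}I_N+W^{-2N}\|f\|_1$.
\end{lemma}

\begin{proof}
Fix $Q\in\mathcal Q_W$. Let $\chi$ be the convolution of the indicator of the concentric cube of side $3\ell/4$ with $J$ normalised indicators of centred cubes of side $\ell/(4J)$. Then $0\le\chi\le1$, the support of $\chi$ lies in $Q$, and $\chi=1$ on the concentric cube of side $\ell/2$. Its inverse Fourier transform satisfies
\[
|\check\chi(x)|\le\ell^d\min\Big\{1,\Big(\frac{CJ}{\ell|x|}\Big)^J\Big\}.
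\]
Expand $\chi\widehat f$ in a Fourier series on $Q$:
\[
\chi\widehat f(\xi)=\sum_{k\in\Z^d}a_k\,e(-k\cdot\xi/\ell),\qquad a_k=\ell^{-d}\int f(y)\,\check\chi(k/\ell-y)\,dy .
\]
Write $\mathcal T=\mathcal T(N,W)$. For every $y$ we have
\[
\ell^{-d}\sum_k|\check\chi(k/\ell-y)|\le(CJ)^d\le C^N .
\]
If $y\in E$ and $k\notin\mathcal T$, then $|k-\ell y|>JW^\delta$. Hence, for $y\in E$ and $W$ large independently of $N$,
\[
\ell^{-d}\sum_{k\notin\mathcal T}|\check\chi(k/\ell-y)|\le C(JW^\delta)^d(CW^{-\delta})^J\le(CW^{-\delta})^{J-d}\le W^{-2N}.
\]
Split the integral for $a_k$ into $y\in E$ and $y\notin E$, and use \eqref{eq:offE} on the second part. This gives $\sum_{k\notin\mathcal T}|a_k|\le R$.

The partial sum $T$ over $k\in\mathcal T$ thus differs from $\chi\widehat f$ by at most $R$ on $Q$. By \eqref{eq:sparse} and Lemma \ref{lem:random},
\[
\sup_Q|T|\le W^{q/2}\Big(\sum_{k\in\mathcal T}|a_k|^2\Big)^{1/2}\le8W^{q/2}\Big(\max_{M\cap Q}|\widehat f|+R\Big).
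\]
The cubes on which $\chi=1$ cover the shell, and the lemma follows.
\end{proof}

\subsection{Iterating the moment bound}
Let $N\ge N_0:=\lceil10q/\delta\rceil$ and suppose that $I_N<\infty$. Multiply the bound of Lemma \ref{lem:shell} by $|\xi|^{N+1}$ and integrate over the shell. The powers of $W$ in front of $I_N$ and $\|f\|_1$ are
\[
1+d+\tfrac q2+(1+\delta)s-\delta N\qquad\text{and}\qquad1+d+\tfrac q2-N .
\]
Both are at most $-\delta N/2$. Therefore
\[
\int_{W\le|\xi|\le2W}|\xi|^{N+1}|\widehat f|\le\frac{C_N}{W}S_{N+4q}(f)+(CW^{-\delta/2})^N(I_N+\|f\|_1).
\]
There is a dyadic $W_1\ge\max(W_0,2)$, independent of $N$, such that $(CW^{-\delta/2})^N\le1/W$ for all $W\ge W_1$. Summing over these $W$, and bounding the integral over $|\xi|\le W_1$ by $W_1I_N$, we obtain
\begin{equation}\label{eq:iterate}
I_{N+1}\le(W_1+1)I_N+\|f\|_1+C_NS_{N+4q}(f),\qquad N\ge N_0 .
\end{equation}

Now suppose that $\widehat f|_M=0$ and $I_{N_0}<\infty$. By induction, \eqref{eq:iterate} gives $I_N\le C_f(W_1+2)^N$ for all $N\ge N_0$. Fix $\eps>0$ so small that $C\eps(W_1+2)<1/2$, where $C$ is the constant in the first bound of \eqref{eq:offE}. By Lemma \ref{lem:local}(i), the set $E(N,\eps)$ is empty for large $N$. Thus $\|f\|_\infty\le C_f2^{-N}$ for all large $N$, and $f\equiv0$.

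This proves uniqueness, even in the class of continuous $f\in L^1$ with $I_{N_0}<\infty$.

\subsection{Stability}
Fix $N=N_0$ and $K=N+4q$, and let $f\in\Sch_\Lambda$. Constants may now depend on $N$ and $M$. For every $A>0$,
\[
I_N\le CA^{N+d}\|f\|_1+A^{-1}I_{N+1}.
\]
Taking $A=2(W_1+1)$ and using \eqref{eq:iterate}, we get $I_N\lesssim\|f\|_1+S_K(f)$. By \eqref{eq:offE},
\[
\|f\|_1\le|E(N,\eps)|\,\|f\|_\infty+C\eps^{N-s}I_N .
\]
Choosing $\eps$ small, we conclude that
\[
\|f\|_1+I_N\lesssim\|f\|_\infty+S_K(f).
\]

If \eqref{eq:stable} fails, there are $f_n\in\Sch_\Lambda$ with $\|f_n\|_\infty=1$ and $S_K(f_n)\to0$. Then $\|f_n\|_1$ and $I_N(\widehat{f_n})$ are bounded, so the $f_n$ are uniformly Lipschitz. For all $A,\eps>0$, \eqref{eq:offE} gives
\[
\int_{|x|>A}|f_n|\le|E(N,\eps)\setminus B(0,A)|+C\eps^{N-s}.
\]
Since $E(N,\eps)$ has finite measure, these tails are uniformly small for large $A$. A subsequence therefore converges in $L^1$ and, by the Lipschitz bound, uniformly. Its limit $f$ satisfies $\|f\|_\infty=1$, $f|_\Lambda=0$ and $\widehat f|_M=0$, and $I_N(\widehat f\,)<\infty$ by Fatou's lemma. This contradicts the uniqueness just proved. \qed

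\section{Proof of (B) and (C)}\label{sec:BC}

\subsection{Counting dimensions}
The argument for (B) is a dimension count of the kind used in \cite{La,Ku}. Let $M$ satisfy \eqref{eq:growth}. Since $q(\Lambda)>q$, there are $s>q-d$ and arbitrarily small $\eps$ with $V(\eps)>\eps^{-s}$. For such $\eps$, the set $\{\rho>\eps\}$ contains at least $c\eps^{-s-d}$ points that are $2\eps$-separated.

Fix $\delta>0$ with $(1+\delta)q<s+d$, and put $W=\eps^{-1-\delta}$. For small $\eps$ we can choose $n=1+\#(M\cap B(0,W))$ of these points, say $x_1,\dots,x_n$. Take $\phi\in C_c^\infty(B(0,1))$ with $\phi(0)=1$. There are coefficients with $\max|a_j|=1$ such that
\[
g(x)=\sum_{j=1}^na_j\,\phi\Big(\frac{x-x_j}{\eps}\Big)
\]
has $\widehat g=0$ on $M\cap B(0,W)$. Then $g\in\Sch_\Lambda$ and $\|g\|_\infty\ge1$.

For $|\xi|\ge W$ we have $|\widehat g(\xi)|\le n|\widehat\phi(\eps\xi)|$, where $n\lesssim|\xi|^q$ and $\eps|\xi|\ge|\xi|^{\delta/(1+\delta)}$. Since $\widehat\phi$ decays rapidly, $S_K(g)\to0$ as $\eps\to0$, for every $K$. So \eqref{eq:stable} fails, and (B) is proved. \qed

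\subsection{Constructing a function that lives in the gaps}\label{sec:construct}
We turn to (C). Successive corrections have been used before to build functions with small support and small spectrum, for instance in \cite{NO}. Here we make the corrections triangular.

Add a point $\mu_0\notin M$ to $M$ and call the new set $M'$. It is still polynomially separated. Fix $\delta>0$ with $q(1+\delta)<q'$. For dyadic $W$ let
\[
M_W=M'\cap B(0,2W^{1+\delta}),\qquad m_W=\#M_W\lesssim W^{q(1+\delta)}.
\]

\emph{Choice of the gaps.} By polynomial separation there is a length $L_W\lesssim W^{C}$ with the following property. For distinct $\mu,\mu'\in M_W$, the mean of $e((\mu-\mu')\cdot x)$ over any axis-parallel cube $Q$ of side $L_W$ has modulus at most $1/(2m_W)$. Averaging against the exponential with the largest coefficient gives
\begin{equation}\label{eq:riesz}
\max_{\mu\in M_W}|b_\mu|\le2\sup_{x\in Q}\Big|\sum_{\mu\in M_W}b_\mu\,e(-\mu\cdot x)\Big| .
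\end{equation}

For each $W$ take $m_W$ closed cubes $Q_{W,j}$ of side $L_W$. Line all the cubes up along the positive first coordinate axis, in order of increasing $W$, leaving distance $5$ before each one. The cubes of level $W$ then lie in a ball $B(0,CW^{A})$, for some fixed $A$.

Choose points $x_{W,j}\in Q_{W,j}$ that maximise the modulus of
\[
\det\big(e(-\mu\cdot x_{W,j})\big)_{\mu\in M_W,\ 1\le j\le m_W}.
\]
The maximum is positive, because the determinant is a nonzero real-analytic function of the points. Let $(b_{j\mu})$ be the inverse matrix. By Cramer's rule and maximality, $|\sum_\mu b_{j\mu}e(-\mu\cdot x)|\le1$ on $Q_{W,j}$. Hence $|b_{j\mu}|\le2$, by \eqref{eq:riesz}.

Let $\Lambda$ be the complement of the union of the disjoint balls $B(x_{W,j},1/W)$. It satisfies \eqref{eq:power} with $\eta=1/A$. Moreover
\[
\int\rho^s\lesssim\sum_Wm_WW^{-d-s}<\infty\qquad\text{if }d+s>q(1+\delta),
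\]
so $q(\Lambda)<q'$.

\emph{Choice of the function.} Fix $\phi\in C_c^\infty(B(0,1))$ with $|\widehat\phi|\ge1/2$ on $B(0,2)$. For $\mu\in M'$ with $W\le\jb{\mu}<2W$, define
\[
g_\mu(x)=\frac{W^d}{\widehat\phi(\mu/W)}\sum_jb_{j\mu}\,\phi\big(W(x-x_{W,j})\big).
\]
Then $g_\mu\in\Sch_\Lambda$, and each Schwartz seminorm of $g_\mu$ grows at most polynomially in $\mu$. By construction, $\widehat{g_\mu}(\mu)=1$ and $\widehat{g_\mu}$ vanishes at the other points of $M_W$. If $\mu'\in M'\setminus M_W$, then $|\mu'|>|\mu|$ and $|\mu'|/W\ge|\mu'|^{\delta/(1+\delta)}$. So, for every $K$,
\[
|\widehat{g_\mu}(\mu')|\le4m_W|\widehat\phi(\mu'/W)|\le C_K\jb{\mu'}^{-K},
\]
uniformly in $\mu$.

Define numbers $a_{\mu'}$, in order of increasing $|\mu'|$, by
\[
a_{\mu'}=\mathbf 1_{\{\mu'=\mu_0\}}-\sum_{|\mu|<|\mu'|}a_\mu\,\widehat{g_\mu}(\mu').
\]
For $\mu'\ne\mu_0$ we have $|a_{\mu'}|\le C_K\jb{\mu'}^{q-K}\max_{|\mu|<|\mu'|}|a_\mu|$. This shows first that $(a_\mu)$ is bounded, and then that it decays faster than any power. Thus $f=\sum a_\mu g_\mu$ converges in the Schwartz space. It vanishes on $\Lambda$, and it satisfies $\widehat f|_M=0$ and $\widehat f(\mu_0)=1$. \qed

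\subsection{Proof of Corollary \ref{cor:line}}
In (i), the set $\Lambda=\{\pm c_n\}$ satisfies \eqref{eq:power} and $q(\Lambda)\le p<1/\beta$. So (i) follows from (A) with $q=1/\beta$.

For (ii), apply Section \ref{sec:construct} to $M=\{\pm n^\beta\}$ with $q=1/\beta$. Take $q'=p$ if $p$ is given, and any $q'>q$ otherwise. The gaps $(u_i,u_i+h_i)$ of $\Lambda$ lie on the positive axis at mutual distances at least $3$, and $h_i\le2$ and $\sum h_i^{q'}<\infty$.

Let $\Phi$ map each interval $[u_i,u_i+2h_i]$ affinely and increasingly onto $[u_i+h_i,u_i+2h_i]$, and let it be the identity elsewhere. Put $c_n=\Phi(n^\alpha)$. This sequence is increasing, $\pm c_n\in\Lambda$, and $c_n-n^\alpha\to0$. The difference $c_{n+1}-c_n$ is at most $(n+1)^\alpha-n^\alpha$ plus at most one $h_i$, and each $h_i$ occurs once. If $\alpha+\beta<1$, then $p>1/\beta>1/(1-\alpha)$, and so $\sum(c_{n+1}-c_n)^p<\infty$. \qed

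\section{Proof of Theorem \ref{th:exact}}\label{sec:exact}

In this section constants may depend on $N$ and $\omega$.

\subsection{A pointwise bound}
Assume (a), so that $V(\eps)\lesssim\omega(1/\eps)$ for $0<\eps\le1$. We claim that
\begin{equation}\label{eq:christoffel}
\jb{\xi}^N|\widehat f(\xi)|\lesssim\omega(\jb{\xi})^{1/2}\|f\|_{H^N},\qquad f\in\Sch_\Lambda .
\end{equation}

Let $0<\eps\le1$ and $E=E(N,\eps)$. Since $N>d/2$, Lemma \ref{lem:local}(ii) and the Sobolev--Poincar\'e inequality give
\[
|f(x)|^2\lesssim r^{2N-d}\int_{B(x,2r)}|\nabla^Nf|^2,\qquad x\notin E .
\]
Integrating in $x$, we get $\|f\|_{L^2(E^c)}\lesssim\eps^N\|f\|_{H^N}$. Now decompose $E^c$ as in the proof of Lemma \ref{lem:decay}, and apply the Cauchy--Schwarz inequality to each piece. As $N>s/2$,
\begin{equation}\label{eq:L1}
\|f\|_{L^1(E^c)}\lesssim\sum_{j\ge0}\omega(2^{j+1}/\eps)^{1/2}(2^{-j}\eps)^N\|f\|_{H^N}\lesssim\omega(1/\eps)^{1/2}\eps^N\|f\|_{H^N}.
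\end{equation}
With $\eps=1$ this yields $\|f\|_1\lesssim\|f\|_{H^N}$, which proves \eqref{eq:christoffel} for $|\xi|\le1$.

For $|\xi|>1$ take $\eps=1/|\xi|$ and $h=\xi/(2|\xi|^2)$, and let $\Delta_hf=f(\cdot+h)-f$. The Fourier transform of $\Delta_h^Nf$ at $\xi$ equals $(-2)^N\widehat f(\xi)$. Let $E'$ be the $N\eps$-neighbourhood of $E$, so that $|E'|\lesssim\omega(|\xi|)$ by Lemma \ref{lem:local}(i). Then
\[
2^N|\widehat f(\xi)|\le\|\Delta_h^Nf\|_1\le|E'|^{1/2}\|\Delta_h^Nf\|_2+2^N\|f\|_{L^1(E^c)} .
\]
Since $\|\Delta_h^Nf\|_2\lesssim\eps^N\|f\|_{H^N}$, the claim follows from \eqref{eq:L1}.

\subsection{Sufficiency}
We use the discretisation theorem of Freeman and Speegle \cite{FS}. Like the frames of \cite{NOU}, it rests on the solution of the Kadison--Singer problem \cite{MSS}. Let $X$ be a $\sigma$-finite measure space with measurable points, and let $\Psi$ be a bounded, weakly measurable map from $X$ to a separable Hilbert space. Suppose that $\int_X|\langle v,\Psi\rangle|^2=\|v\|^2$ for all $v$. The theorem provides a sequence $(z_i)$ in $X$ with $\sum_i|\langle v,\Psi(z_i)\rangle|^2\asymp\|v\|^2$.

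Let $H$ be the closure of $\Sch_\Lambda$ in $H^N$. By \eqref{eq:christoffel} there are uniformly bounded vectors $k_\xi\in H$ with
\[
\langle f,k_\xi\rangle=\jb{\xi}^N\omega(\jb{\xi})^{-1/2}\widehat f(\xi),\qquad f\in\Sch_\Lambda .
\]
To control the number of points we add one coordinate for each dyadic shell. Let
\[
A_j=\{2^j\le\jb{\xi}<2^{j+1}\},\qquad n_j=\int_{A_j}\omega(\jb{\xi})\,d\xi\gtrsim1,
\]
and let $(u_j)_{j\ge0}$ be the standard basis of $\ell^2$. Give $X=\R^d\times\{\pm1\}$ the measure $\frac12\omega(\jb{\xi})\,d\xi$ on each sheet, and define
\[
\Psi(\xi,\pm1)=\big(k_\xi,\ \pm n_j^{-1/2}u_j\big)\in H\oplus\ell^2,\qquad\xi\in A_j .
\]
The cross terms cancel between the two sheets, so the hypothesis of the theorem holds.

Let $M$ be the set of first coordinates of the points $z_i$. Testing on $v=(0,u_j)$ shows that $O(n_j)$ of the $z_i$ lie over $A_j$, which gives the required growth of $M$. Testing on $v=(f,0)$ gives the inequality in (b), with $w_\mu$ equal to $\jb{\mu}^{2N}/\omega(\jb{\mu})$ times the number of $z_i$ over $\mu$.

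\subsection{Necessity}
Assume (b). Fix a nonzero $\phi\in C_c^\infty(B(0,1/2))$ and let $\psi=\phi*\phi$. Let $t,L\ge1$. Suppose that $\{\rho>1/t\}$ contains more than $\#(M\cap B(0,Lt))$ points $x_j$ that are $2/t$-separated. Put
\[
g=\sum_ja_j\phi(t(x-x_j)),\qquad g_1=\sum_ja_j\psi(t(x-x_j)),
\]
with finitely many coefficients, not all zero, chosen so that $\widehat g=0$ on $M\cap B(0,Lt)$.

Both functions lie in $\Sch_\Lambda$, and $\widehat{g_1}(\xi)=\widehat\phi(\xi/t)\widehat g(\xi)$. The bumps have disjoint supports, so
\[
\|g\|_{H^N}^2\asymp t^{2N-d}\sum|a_j|^2\asymp\|g_1\|_{H^N}^2 .
\]
Using both inequalities in (b), we find
\[
\|g_1\|_{H^N}^2\lesssim\sum_{|\mu|\ge Lt}w_\mu|\widehat{g_1}(\mu)|^2\lesssim\sup_{|\xi|\ge L}|\widehat\phi(\xi)|^2\,\|g\|_{H^N}^2 .
\]
This is impossible once $L$ exceeds a constant independent of $t$. For such $L$, a maximal $2/t$-separated subset of $\{\rho>1/t\}$ has at most $\#(M\cap B(0,Lt))\lesssim t^d\omega(t)$ points. Hence $V(1/t)\lesssim\omega(t)$. \qed

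\section{Remarks and complements}\label{sec:remarks}

\subsection{Interpolation formulas}\label{sec:formula}
Let $\Lambda$ be polynomially separated and let $M$ satisfy \eqref{eq:growth}. Then $(\Lambda,M)$ is stable if and only if there is a formula
\begin{equation}\label{eq:formula}
f(x)=\sum_{\lambda\in\Lambda}a_\lambda(x)f(\lambda)+\sum_{\mu\in M}b_\mu(x)\widehat f(\mu),\qquad f\in\Sch(\R^d),
\end{equation}
in which $\sup_x|a_\lambda(x)|$ and $\sup_x|b_\mu(x)|$ grow at most polynomially.

Such a formula clearly implies \eqref{eq:stable}. Conversely, \eqref{eq:stable} and the Hahn--Banach theorem give coefficients with $\sum\jb{\mu}^{-K}|b_\mu(x)|\le C$ such that \eqref{eq:formula} holds on $\Sch_\Lambda$. Choose bumps $\phi_\lambda$ with $\phi_\lambda(\lambda')=\mathbf 1_{\{\lambda=\lambda'\}}$ and polynomially growing seminorms. Applying the formula to $f-\sum f(\lambda)\phi_\lambda$ gives \eqref{eq:formula}, with $a_\lambda=\phi_\lambda-\sum_\mu\widehat{\phi_\lambda}(\mu)b_\mu$.

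By Theorem \ref{th:main}, $q(\Lambda)$ is therefore the infimum of those $q>d$ for which $\Lambda$ occurs in a formula \eqref{eq:formula} with $O(W^q)$ frequency nodes in the ball of radius $W$.

\subsection{Arithmetic nodes}
Moments of gaps are often known where good pointwise bounds are not. Let $(s_n)$ be an increasing sequence of positive integers such that
\[
\sum_{s_n\le x}(s_{n+1}-s_n)^p\lesssim_{p,\eps} x^{1+\eps}\qquad\text{for all }1<p<p_0\text{ and }\eps>0 .
\]
Suppose that $\alpha<1-1/p_0$ and $\alpha+\beta<1$. Then $c_n=s_n^\alpha$ satisfies both hypotheses of Corollary \ref{cor:line}(i), for any $p$ between $1/(1-\alpha)$ and $\min(p_0,1/\beta)$.

For sums of two squares one may take $p_0=5/3$, by Hooley \cite{Ho}. For the primes one may take $p_0=2$ under the Riemann hypothesis, by Selberg \cite{Se}. Under that hypothesis, the $\alpha$-th powers of the primes with $\alpha<1/2$ thus pair with almost every $(d_n)$ throughout the range $\alpha+\beta<1$. The conditional pointwise bound $O(\sqrt x\log x)$ for prime gaps, combined with \eqref{eq:KNS}, reaches only $2\alpha+\beta<1$.

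\subsection{The role of randomness}\label{sec:resonance}
Part (A) is false for the unperturbed set $M=\{\pm\sqrt n\}$. Let $1/2<\eta<1$ and
\[
\Lambda=\R\setminus\bigcup_{n\ge5}(n-n^{-\eta},n+n^{-\eta}),
\]
so that $q(\Lambda)=1/\eta<2$. Fix $\delta>0$ with $\eta(1+2\delta)<1$. For large $W$ put $X=W^{1+2\delta}$ and $\tau=W^{-1-\delta}$, and let
\[
g(x)=\sum_n\chi(n/X)\,e(n\tau)\,\phi(W(x-n)),
\]
where $\chi\in C_c^\infty(1,2)$ and $\phi\in C_c^\infty(-1,1)$ satisfy $\chi(3/2)=\phi(0)=1$. Then $g\in\Sch_\Lambda$ and $\|g\|_\infty\gtrsim1$. By Poisson summation,
\[
\widehat g(\xi)=\frac XW\,\widehat\phi(\xi/W)\sum_{k\in\Z}\widehat\chi\big(X(\xi-\tau-k)\big).
\]
A point $\mu\in M$ is either an integer or at distance at least $1/(2|\mu|+1)$ from $\Z$. If $|\mu|\le W^{1+\delta/2}$, it follows that $X\dist(\mu-\tau,\Z)\ge W^\delta$. For larger $|\mu|$ we use the decay of $\widehat\phi$. Hence $S_K(g)\to0$ as $W\to\infty$ for every $K$, and the pair is not stable.

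\subsection{Open problems}
For an individual set $\Lambda$, we have determined the threshold for stable uniqueness only. We have not shown that plain uniqueness fails below it, except for the sets in (C). We expect it to fail whenever the gaps are not too remote.

\begin{conjecture}
Suppose that, for some $A>0$ and $s>q-d$, the set $\{|x|\le\eps^{-A}:\rho(x)>\eps\}$ has measure at least $\eps^{-s}$ for all small $\eps$. If $M$ is the Poisson process with intensity $|\xi|^{q-d}$, then almost surely $(\Lambda,M)$ is not a uniqueness pair.
\end{conjecture}

Our results also say nothing about the constant at the critical exponent, which \cite{KNS} determines for regular sequences. The simplest irregular case is the following.

\begin{question}
Let $\Lambda$ and $M$ be independent Poisson processes on the line, each with intensity $c|x|$. Do they almost surely form a uniqueness pair for every $c>2$?
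\end{question}

\end{document}
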